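\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ddb}{\partial\overline{\partial}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\let\phi\varphi

\title{Finite quotients and the $\ddb$-lemma: surjective maps and higher pages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $\ddb$-lemma does not descend along surjective holomorphic maps: a simply connected $\ddb$-manifold can map onto a simply connected manifold whose Fr\"olicher spectral sequence does not degenerate at $E_1$. We also construct, for every $r$, a compact complex manifold which satisfies the page-$r$-$\ddb$-lemma but not the page-$(r-1)$ one.
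\end{abstract}

\maketitle

\section{Introduction}

Compact K\"ahler manifolds satisfy the $\ddb$-lemma, and so do manifolds in Fujiki's class $\mathcal C$, see \cite{DGMS}. The class $\mathcal C$ is stable under passing to submanifolds, to modifications and to holomorphic images, see \cite{Fu}. Each of these three facts suggests a question about the $\ddb$-lemma itself. The first two questions are equivalent by \cite{St1}, and Liu and Rao \cite{LR} recently answered them in the negative. The third is the following.
\begin{quote}
\emph{Let $f\colon X\to Y$ be a surjective holomorphic map of compact complex manifolds. If $X$ satisfies the $\ddb$-lemma, does $Y$?}
\end{quote}
The answer is positive for modifications \cite{DGMS}, and more generally when $\dim X=\dim Y$, see \cite{We,St2}. Meng \cite{Me} studied the question in arbitrary relative dimension and obtained positive answers under additional hypotheses. On the metric side, Michelsohn \cite{Mi} proved that the balanced condition descends along proper holomorphic submersions. As far as we know, the general question has remained open. The non-invariance under modifications does not decide it, since that produces only meromorphic maps from a $\ddb$-manifold to one that fails the lemma.

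Our main result answers the question in the negative, see Theorem \ref{thm:descent}.

\begin{thm}\label{thm:main1}
For all $n>m\geq5$ there are simply connected compact complex manifolds $X$ and $Y$, of dimensions $n$ and $m$, and a surjective holomorphic map $X\to Y$ with connected fibres, such that $X$ satisfies the $\ddb$-lemma while the Fr\"olicher spectral sequence of $Y$ does not degenerate at $E_1$.
\end{thm}

If simple connectivity is not required, the map can be taken to be a holomorphic fibre bundle whose fibre is an elliptic curve. There is no example with $m\leq2$, see Proposition \ref{prop:low}. We do not settle the cases $m=3,4$.

The way in which $Y$ fails the lemma belongs to a hierarchy introduced by Popovici, Stelzig and Ugarte \cite{PSU}. A manifold satisfies the \emph{page-$r$-$\ddb$-lemma} if its Fr\"olicher spectral sequence degenerates at $E_{r+1}$ and its de Rham cohomology is pure. The case $r=0$ is the usual lemma, and many parallelizable manifolds occur for $r=1$, see \cite{PSU,KS}. The problem of separating the higher levels goes back to \cite{PSU}. Arbitrarily long Fr\"olicher differentials are known to exist \cite{BR}; the difficulty is to obtain them together with purity. We are not aware of an earlier solution for all $r$. We prove the following, see Theorem \ref{thm:pages}.

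\begin{thm}\label{thm:main2}
For every $r\geq1$ there is a compact complex manifold of dimension $2r+1$ which satisfies the page-$r$-$\ddb$-lemma and does not satisfy the page-$(r-1)$-$\ddb$-lemma.
\end{thm}

The proof of Theorem \ref{thm:main1} rests on the idea of Sferruzza and Tomassini \cite{ST}. They divide the Iwasawa manifold by a finite group so that the invariant forms satisfy the $\ddb$-lemma, resolve the quotient by successive blow-ups and cyclic quotients, and check that an obstruction survives. Earlier forms of this method appear in \cite{FM,ASTT}. We apply it to a map instead of a single manifold. The source is the nilmanifold of unitriangular $4\times4$ matrices, and the target is its quotient by the centre. A group of order $27$ removes every obstruction to the $\ddb$-lemma from the source but leaves one on the target. The weight computation behind this is a version modulo $3$ of a special case of Kostant's theorem \cite{Kos}. We then resolve the two quotients compatibly.

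For Theorem \ref{thm:main2} we deform a solvmanifold of Nakamura type with a suitably chosen lattice, as is done in dimension three in \cite{AK,ST}. The lattice keeps the de Rham cohomology pure, and the deformation joins short zigzags into a long one.

Section \ref{sec:prel} fixes notation and collects the known results that we use. Section \ref{sec:quot} treats finite quotients and their resolutions. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections \ref{sec:descent} and \ref{sec:pages}, respectively.

\section{Preliminaries}\label{sec:prel}

For a compact complex manifold $W$ we write $\A(W)$ for the double complex of smooth complex forms. Fixed loci may be disconnected, so we allow manifolds with components of different dimensions. A double complex \emph{satisfies the $\ddb$-lemma} if
\[
\Ker\del\cap\Ker\delbar\cap(\im\del+\im\delbar)=\im\ddb .
\]

We use the following facts from \cite{St1}. Every bounded double complex is a direct sum of \emph{squares} and \emph{zigzags}, with well-defined multiplicities. The \emph{length} of a zigzag is its dimension, and zigzags of length one are called \emph{dots}. A complex is a sum of squares exactly when it is acyclic for both $\del$ and $\delbar$. A morphism inducing isomorphisms in $\del$- and $\delbar$-cohomology is called an \emph{$E_1$-isomorphism}; it preserves the multiplicities of all zigzags. For a morphism that commutes with conjugation it suffices to check $\delbar$-cohomology.

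The properties that we study can be read from this decomposition, see \cite{DGMS,St1,PSU}:
\begin{itemize}
\item the $\ddb$-lemma holds if and only if every zigzag is a dot;
\item the Fr\"olicher spectral sequence and its conjugate degenerate at $E_1$ if and only if no zigzag has even length;
\item the page-$r$-$\ddb$-lemma holds if and only if every zigzag is a dot or has even length at most $2r$.
\end{itemize}

\begin{thm}[\cite{St2}, see also \cite{We}]\label{thm:stelzig}
Let $W$ be a connected compact complex manifold. The following hold up to $E_1$-isomorphism.
\begin{enumerate}
\item If $Z\subset W$ is a submanifold, $\A(\Bl_ZW)$ is the sum of $\A(W)$ and of shifted copies of the complexes of the components of $Z$.
\item If $V\to W$ is a holomorphic vector bundle, $\A(\PP(V))$ is a sum of shifted copies of $\A(W)$.
\item If $W'\to W$ is a surjective holomorphic map from a connected compact manifold of the same dimension, $\A(W)$ is a direct summand of $\A(W')$.
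\end{enumerate}
\end{thm}

\begin{thm}[\cite{Sa}]\label{thm:sakane}
Let $L$ be a simply connected complex nilpotent Lie group with Lie algebra $\mathfrak l$, and let $\Lambda\subset L$ be a lattice. The inclusion of the invariant forms $\bigwedge\mathfrak l^*\otimes\bigwedge\overline{\mathfrak l}{}^*\to\A(\Lambda\backslash L)$ is an $E_1$-isomorphism.
\end{thm}

Some part of the $\ddb$-lemma always descends.

\begin{prop}\label{prop:low}
Let $f\colon X\to Y$ be a surjective holomorphic map of connected compact complex manifolds, and suppose that $X$ satisfies the $\ddb$-lemma. Then every $d$-exact $(1,1)$-form on $Y$ is $\ddb$-exact. If $\dim Y\leq2$, then $Y$ satisfies the $\ddb$-lemma.
\end{prop}

\begin{proof}
Let $\alpha$ be such a form, and write $f^*\alpha=\ddb u$. Over the set $Y^0$ of regular values, $u$ is pluriharmonic on the fibres, hence constant on their components. The average of these constants is a bounded smooth function $v$ on $Y^0$ with $\ddb v=\alpha$. If $\alpha=\ddb g$ locally, then $v-g$ is bounded and pluriharmonic outside a proper analytic subset, so it extends pluriharmonically. Thus $\alpha=\ddb v$ on $Y$.

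Now let $\beta$ be a $\delbar$-closed $(0,1)$-form on $Y$. Then $\del\beta=d\beta=\ddb v$ for some $v$, so $\beta-\delbar v$ is the conjugate of a holomorphic form. Hence $h^{0,1}\leq h^{1,0}$. For a surface this forces $b_1$ to be even, so $Y$ is K\"ahler, see \cite[Chapter IV]{BHPV}.
\end{proof}

\section{Finite quotients and their resolutions}\label{sec:quot}

In this section $G$ is a finite abelian group acting holomorphically, and not necessarily effectively, on a compact complex manifold $W$. For a subgroup $S\subset G$, the fixed locus $W^S$ is a $G$-stable submanifold.

\begin{defi}
We say that $W$ is \emph{$G$-$\ddb$} if $\A(W)^G$ satisfies the $\ddb$-lemma. The action is \emph{admissible} if $W^S$ is $G$-$\ddb$ for every subgroup $S\subset G$, including $S=1$.
\end{defi}

Embed $G$ in a complex torus $B$, on which it then acts freely by translations, and set
\[
W^\natural:=(W\times B)/G .
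\]
Since $G$ acts trivially on the constant forms on $B$, the K\"unneth formula shows that $\A(W^\natural)$ is $E_1$-isomorphic to a sum of shifted copies of $\A(W)^G$. So $W$ is $G$-$\ddb$ if and only if the manifold $W^\natural$ satisfies the $\ddb$-lemma, and the analogous statement holds for degeneration at $E_1$. The operation $\natural$ commutes with equivariant blow-ups and projectivizations. Applying Theorem \ref{thm:stelzig} to the components of $W^\natural$ gives the following.

\begin{lem}\label{lem:tools}
\begin{enumerate}
\item If $W$ and a $G$-stable submanifold $Z$ are $G$-$\ddb$, then so is $\Bl_ZW$.
\item If $W$ is $G$-$\ddb$ and $V\to W$ is an equivariant vector bundle, then $\PP(V)$ is $G$-$\ddb$.
\item Let $W'\to W$ be an equivariant holomorphic map such that every component of $W$ is the image of a component of $W'$ of the same dimension. If $\A(W')^G$ satisfies the $\ddb$-lemma, or degenerates at $E_1$, then the same holds for $\A(W)^G$.
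\end{enumerate}
\end{lem}

Now let $W$ be connected, and let $C\subset G$ be a subgroup of order $3$ acting non-trivially. Put
\begin{equation}\label{eq:sharp}
W_1:=\Bl_{W^C}W,\qquad W_2:=\Bl_{W_1^C}W_1,\qquad W^\sharp:=W_2/C .
\end{equation}
Blowing up a component of codimension one has no effect. The group $G/C$ acts on $W^\sharp$, and there is an equivariant modification $W^\sharp\to W/C$.

\begin{lem}\label{lem:sharp}
The space $W^\sharp$ is a manifold, and the following hold.
\begin{enumerate}
\item If $\A(W^\sharp)^{G/C}$ degenerates at $E_1$, then so does $\A(W)^G$.
\item If the action of $G$ on $W$ is admissible, then so is the action of $G/C$ on $W^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z=W^C$, and let $\nu$ be its normal bundle. For a subgroup $S\subset G$ and a character $\chi$ of $S$, let $\nu_\chi$ be the $\chi$-eigenbundle of $\nu$ over $Z^S=W^{SC}$. The bundle $\nu_1$ is the normal bundle of $Z^S$ in $W^S$. Therefore
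\begin{equation}\label{eq:fix}
W_1^S=\Bl_{Z^S}(W^S)\ \sqcup\ \bigsqcup_{\chi\neq1}\PP(\nu_\chi),
\end{equation}
where the components of $W^S$ contained in $Z$ are discarded. Each term is $G$-stable because $G$ is abelian.

Take $S=C$. Then $W_1^C=\PP(\nu_\chi)\sqcup\PP(\nu_{\chi^2})$, where $\chi$ is a non-trivial character of $C$. Along $\PP(\nu_\chi)$, the group $C$ acts by $\chi$ in the direction normal to the exceptional divisor, and by $\chi^2\chi^{-1}=\chi$ in the other normal directions. The same applies to $\chi^2$. So $C$ acts by scalars on the normal bundle of each component of $W_1^C$, and $W_2^C$ is a divisor. Hence $W^\sharp$ is smooth, and near this divisor the quotient map $\varpi$ has the form $(z_1,z_2,\dots)\mapsto(z_1^3,z_2,\dots)$.

(1) The local form of $\varpi$ gives $(\varpi_*\Omega^p_{W_2})^C=\Omega^p_{W^\sharp}$. Thus $\varpi^*\colon\A(W^\sharp)^{G/C}\to\A(W_2)^G$ is an $E_1$-isomorphism. Now apply Lemma \ref{lem:tools}(3) to $W_2\to W$.

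(2) By \eqref{eq:fix} and Lemma \ref{lem:tools}(1),(2), the action on $W_1$ is admissible. By the same argument, so is the action on $W_2$. Let $C\subset S\subset G$. The orbit $Cw$ is fixed by $S/C$ if and only if $C$ and the stabilizer of $w$ in $S$ generate $S$. So $\varpi$ induces a finite surjective equivariant map
\[
\bigsqcup_{S'C=S}W_2^{S'}\longrightarrow(W^\sharp)^{S/C}.
\]
The target is smooth, so each of its components is irreducible and is the image of a component of the same dimension. Lemma \ref{lem:tools}(3) concludes the proof.
\end{proof}

For parallelizable nilmanifolds the invariant complex is easy to describe.

\begin{lem}\label{lem:criterion}
In the setting of Theorem \ref{thm:sakane}, let $G$ act by automorphisms of $L$ preserving $\Lambda$. Let $\bigwedge\mathfrak l^*=\bigoplus_\chi K_\chi$ be the decomposition according to the characters of $G$.
\begin{enumerate}
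\item If each $K_\chi$ is acyclic or has zero differential, then $\Lambda\backslash L$ is $G$-$\ddb$.
\item If some $K_\chi$ has non-zero cohomology and non-zero differential, then $\A(\Lambda\backslash L)^G$ does not degenerate at $E_1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{thm:sakane}, $\A(\Lambda\backslash L)^G$ is $E_1$-isomorphic to $\bigoplus_\chi K_\chi\otimes\overline{K_\chi}$, with $\del$ acting on the first factor and $\delbar$ on the second. Write $K_\chi=H\oplus I$, where $H$ has zero differential and $I$ is acyclic. Then $H\otimes\overline H$ consists of dots and $I\otimes\overline I$ of squares. The summands $I\otimes\overline H$ and $H\otimes\overline I$ consist of zigzags of length two.
\end{proof}

\section{The $\ddb$-lemma does not descend}\label{sec:descent}

In this section we prove the following result.

\begin{thm}\label{thm:descent}
There are simply connected compact complex manifolds $X$ and $Y$, of dimensions $6$ and $5$, and a surjective holomorphic map $X\to Y$ whose general fibre is an elliptic curve, such that $X$ satisfies the $\ddb$-lemma and the Fr\"olicher spectral sequence of $Y$ does not degenerate at $E_1$.
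\end{thm}

Theorem \ref{thm:main1} follows by considering $X\times\PP^{m-5}\times\PP^{n-m-1}\to Y\times\PP^{m-5}$.

Let $\zeta=e^{2\pi i/3}$ and $\OO=\Z[\zeta]$, so that $(1-\zeta)^2\OO=3\OO$. Let $U$ be the group of complex upper unitriangular $4\times4$ matrices, and let $U_3=\{I+z\,e_{14}\}$ be its centre. Denote by $\Gamma\subset\Gamma'$ the lattices of matrices whose entries above the diagonal lie in $3\OO$ and in $(1-\zeta)\OO$, respectively. Then $\Gamma$ is normal in $\Gamma'$. We set
\[
M:=\Gamma\backslash U,\qquad N:=\Gamma U_3\backslash U .
\]
The projection $p\colon M\to N$ is a principal bundle whose fibre is the elliptic curve $E=\C/3\OO$.

Let $G\simeq(\Z/3)^3$ be the group of diagonal matrices $s=\mathrm{diag}(s_1,\dots,s_4)$ with $s_j^3=1$, modulo scalars. It acts on $U$ by conjugation,
\[
s(u)_{jk}=\chi_{jk}(s)\,u_{jk},\qquad\chi_{jk}(s):=s_js_k^{-1},
\]
and hence on $M$ and $N$. The entries $\phi_{jk}$ of $u^{-1}du$ form an invariant holomorphic coframe on $M$, with $s^*\phi_{jk}=\chi_{jk}(s)\phi_{jk}$. The forms $\phi_{12},\phi_{23},\phi_{34}$ are closed, and
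\begin{equation}\label{eq:struct}
d\phi_{13}=-\phi_{12}\wedge\phi_{23},\qquad
d\phi_{24}=-\phi_{23}\wedge\phi_{34},\qquad
d\phi_{14}=-\phi_{12}\wedge\phi_{24}-\phi_{13}\wedge\phi_{34}.
\end{equation}
The forms other than $\phi_{14}$ give a coframe on $N$.

\begin{lem}\label{lem:N}
The complex $\A(N)^G$ does not degenerate at $E_1$.
\end{lem}

\begin{proof}
Consider the invariant holomorphic forms on $N$ with character $\chi_{14}$. The form $\phi_{12}\wedge\phi_{24}+\phi_{13}\wedge\phi_{34}$ is closed. It is not exact, since no invariant holomorphic $1$-form on $N$ has this character. On the other hand, $d(\phi_{13}\wedge\phi_{34})=-\phi_{12}\wedge\phi_{23}\wedge\phi_{34}\neq0$. Apply Lemma \ref{lem:criterion}(2).
\end{proof}

\begin{lem}\label{lem:M}
The manifold $M$ is $G$-$\ddb$.
\end{lem}

\begin{proof}
Give the forms $\phi_{jk}$ weights $(a,k,b)\in\Z^3$ as follows:
\[
\begin{gathered}
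\phi_{12}:(1,0,0),\qquad\phi_{23}:(0,1,0),\qquad\phi_{34}:(0,0,1),\\
\phi_{13}:(1,1,0),\qquad\phi_{24}:(0,1,1),\qquad\phi_{14}:(1,1,1).
\end{gathered}
\]
The differential preserves weights. Two monomials have the same character if and only if their weights are congruent modulo $3$.

Let $P=\langle p_0,p_1\rangle$ and $Q=\langle q_0,q_1\rangle$. Identify $\phi_{23},\phi_{13},\phi_{24},\phi_{14}$ with the basis $p_0\otimes q_0$, $p_1\otimes q_0$, $p_0\otimes q_1$, $p_1\otimes q_1$ of $P\otimes Q$. By \eqref{eq:struct}, on $\bigwedge(P\otimes Q)$ we have
\[
d=-\phi_{12}\wedge A+\phi_{34}\wedge B,
\]
where $A$ and $B$ are the derivations induced by $p_1\mapsto p_0\mapsto0$ and $q_1\mapsto q_0\mapsto0$. For $k=0,\dots,4$, the space $\bigwedge^k(P\otimes Q)$ is, respectively,
\[
\C,\qquad P\otimes Q,\qquad(S^2P\otimes\delta_Q)\oplus(\delta_P\otimes S^2Q),\qquad(P\otimes\delta_P)\otimes(Q\otimes\delta_Q),\qquad\delta_P^2\otimes\delta_Q^2,
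\]
where $\delta_P=\bigwedge^2P$ and $\delta_Q=\bigwedge^2Q$. Each summand has the form $P'\otimes Q'$, where $A$ is a single Jordan block on $P'$ and $B$ is a single Jordan block on $Q'$.

Suppose that the $a$-weights of $P'$ are $a_0,\dots,a_1$. The complex $P'\to\phi_{12}\wedge P'$ is acyclic in the weights $a_0<a\leq a_1$, and it is one-dimensional in the weights $a_0$ and $a_1+1$. The same holds for $Q'\to\phi_{34}\wedge Q'$. Taking tensor products gives the following complete list of weights.
\[
\begin{array}{cll}
\toprule
k&(a,b)\text{ with zero differential}&(a,b)\text{ acyclic}\\
\midrule
0&\{0,1\}^2&\text{none}\\
1&\{0,2\}^2&(a,b)\in\{0,1,2\}^2\text{ with }a=1\text{ or }b=1\\
2&\{0,3\}\times\{1,2\}\ \cup\ \{1,2\}\times\{0,3\}&\{1,2\}^2\\
3&\{1,3\}^2&(a,b)\in\{1,2,3\}^2\text{ with }a=2\text{ or }b=2\\
4&\{2,3\}^2&\text{none}\\
\bottomrule
\end{array}
\]
The two columns remain disjoint modulo $3$:
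\begin{itemize}
\item for $k\equiv0$, a weight is acyclic exactly when $a\equiv2$ or $b\equiv2$;
\item for $k\equiv1$, exactly when $a\equiv1$ or $b\equiv1$;
\item for $k\equiv2$, exactly when $a\not\equiv0$ and $b\not\equiv0$.
\end{itemize}
So Lemma \ref{lem:criterion}(1) applies.
\end{proof}

Lemmas \ref{lem:N} and \ref{lem:M} already answer the question of the introduction. Indeed, $M^\natural\to N^\natural$ is a holomorphic fibre bundle with fibre $E$; its total space satisfies the $\ddb$-lemma and its base does not. To obtain Theorem \ref{thm:descent} we resolve $M/G\to N/G$ instead, and for this we need the fixed loci. Let
\[
G_1:=\Ker\chi_{14}\simeq(\Z/3)^2 .
\]

\begin{lem}\label{lem:fixed}
The action of $G$ on $M$ is admissible. Moreover:
\begin{equation}\label{eq:H}
\text{each element of $G_1$ acts trivially on the fibres of $p$ over its fixed points in $N$.}
\end{equation}
\end{lem}

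\begin{proof}
For $\gamma\in\Gamma'$ and $s\in G$ we have $s(\gamma)\equiv\gamma$ modulo $3\OO$, so $s(\gamma)\in\Gamma\gamma$. Hence left multiplication by $\Gamma'$ acts on $M$ and $N$ and commutes with $G$. We claim that, for every subgroup $S\subset G$,
\begin{equation}\label{eq:loci}
M^S=\Gamma\backslash\Gamma'U^S,\qquad p^{-1}(N^S)=\Gamma\backslash\Gamma'U_3U^S .
\end{equation}
The inclusions $\supset$ are clear.

For the converse, let $U_d$ be the group of $u\in U$ with $u_{jk}=0$ for $0<k-j<d$. Suppose that $\Gamma u$ is fixed by $S$ and that $u=\gamma vw$, with $\gamma\in\Gamma'$, $v\in U_d$ and $w\in U^S$. Such a factorization exists for $d=1$. Then $\Gamma v$ is also fixed, that is, $s(v)v^{-1}\in\Gamma$ for all $s\in S$. For $k-j=d$ this gives
\[
(\chi_{jk}(s)-1)\,v_{jk}\in3\OO .
\]
So $v_{jk}\in(1-\zeta)\OO$ whenever $\chi_{jk}$ is non-trivial on $S$. Therefore $v\in\Gamma'U_{d+1}U^S$, and induction up to $U_4=1$ proves the first equality. The same argument modulo $U_3$ proves the second.

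If $S\subset G_1$, then $U_3\subset U^S$, and \eqref{eq:loci} gives \eqref{eq:H}.

By \eqref{eq:loci}, every component of $M^S$ is a $\Gamma'$-translate of the nilmanifold $(\Gamma\cap U^S)\backslash U^S$. It is therefore $G$-stable and equivariantly isomorphic to that nilmanifold. The case $S=1$ is Lemma \ref{lem:M}. If $S\neq1$, then $U^S$ is either abelian or the Heisenberg group on three indices $j<k<l$. In the abelian case the differential is zero. In the Heisenberg case, the monomials in $\phi_{jk},\phi_{kl},\phi_{jl}$ have characters $\chi_{jk}^a\chi_{kl}^b$, with
\[
(a,b)=(0,0),\ (1,0),\ (0,1),\ (1,1),\ (2,1),\ (1,2),\ (2,2).
\]
These seven characters are distinct. The summand for $(1,1)$ is acyclic and the others are one-dimensional. In both cases Lemma \ref{lem:criterion}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
(I) We first divide by $G_1$. Let $C\subset G_1$ have order $3$, and apply \eqref{eq:sharp} to both $M$ and $N$. By \eqref{eq:H} we have $M^C=p^{-1}(N^C)$, so $M_1=M\times_NN_1$. This is a principal $E$-bundle over $N_1$ which again satisfies \eqref{eq:H}. In the same way $M_2=M\times_NN_2$.

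The action of $E$ on $M_2$ commutes with $C$, and by \eqref{eq:H} it remains free on $M_2/C$. Thus $M^\sharp\to N^\sharp$ is a principal $E$-bundle. It satisfies \eqref{eq:H} for $G_1/C$: if a coset $sC$ fixes an orbit $Cn$, then some element of $sC$ fixes $n$.

Repeat the construction with the group $G_1/C$. We obtain a principal $E$-bundle $p'\colon M'\to N'$ with an action of $C':=G/G_1\simeq\Z/3$. A suitable generator $c$ of $C'$ satisfies
\begin{equation}\label{eq:c}
c(x\cdot e)=c(x)\cdot(\zeta e),\qquad x\in M',\ e\in E .
\end{equation}
By Lemmas \ref{lem:sharp} and \ref{lem:fixed}, the action of $C'$ on $M'$ is admissible.

\smallskip
(II) We now divide by $C'$, which rotates the fibres. Put $Z=(N')^{C'}$ and $\Phi=(M')^{C'}$. By admissibility, $\Phi$ satisfies the $\ddb$-lemma. By \eqref{eq:c}, $c$ has exactly three fixed points on each fibre over $Z$, so $\Phi\to Z$ is an unramified triple cover. The map
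\[
\Phi\times E\longrightarrow p'^{-1}(Z),\qquad(x,e)\mapsto x\cdot e,
\]
is finite and surjective, and it is equivariant when $c$ acts on $E$ by $\zeta$. Since $\Phi\times E$ satisfies the $\ddb$-lemma, Lemma \ref{lem:tools}(3) shows that $p'^{-1}(Z)$ is $C'$-$\ddb$. By Lemma \ref{lem:tools}(1), so is
\[
M'\times_{N'}N'_1=\Bl_{p'^{-1}(Z)}M' .
\]
The fixed locus of this manifold is $\Phi\times_Z(N'_1)^{C'}$. By \eqref{eq:fix} it is a disjoint union of projective bundles over components of $\Phi$, so it satisfies the $\ddb$-lemma.

Thus $M'\times_{N'}N'_1\to N'_1$ is again a principal $E$-bundle which satisfies \eqref{eq:c} and has an admissible action on its total space. Repeating the argument once, we find that the action of $C'$ on $M'':=M'\times_{N'}N'_2$ is admissible. Define
\[
X:=(M'')^\sharp,\qquad Y:=(N')^\sharp=N'_2/C' .
\]
The equivariant map $M''_2\to M''\to N'_2$ induces a surjective holomorphic map $X\to Y$. Over the free locus of $N/G$ it coincides with $M/G\to N/G$, so its general fibre is $E$. Since $Y$ is smooth, all fibres are then connected.

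By Lemma \ref{lem:sharp}(2), $X$ satisfies the $\ddb$-lemma. If the Fr\"olicher spectral sequence of $Y$ degenerated at $E_1$, three applications of Lemma \ref{lem:sharp}(1) would give the same for $\A(N)^G$. This contradicts Lemma \ref{lem:N}.

\smallskip
(III) It remains to compute the fundamental groups. By construction, $X\to M/G$ and $Y\to N/G$ are resolutions of quotient singularities. Such resolutions induce isomorphisms on $\pi_1$, see \cite[Theorem 7.8]{Kol}. By Armstrong's theorem \cite{Ar}, $\pi_1(M/G)$ is the quotient of $\Gamma\rtimes G$ by the subgroup generated by the elements that have a fixed point in $U$.

Every $s\in G$ fixes the identity. Let $\gamma=I+x\,e_{jk}$ with $x\in3\OO$, and choose $s$ with $\chi_{jk}(s)=\zeta$. The map $u\mapsto\gamma\,s(u)$ fixes $I+\frac{x}{1-\zeta}e_{jk}$. The matrices $\gamma$ of this form generate $\Gamma$, so $\pi_1(M/G)=1$. The same argument modulo $U_3$ gives $\pi_1(N/G)=1$.
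\end{proof}

\section{The page-$r$-$\ddb$-lemmas are all distinct}\label{sec:pages}

We prove Theorem \ref{thm:main2} in the following more precise form.

\begin{thm}\label{thm:pages}
For every $r\geq1$ there is a holomorphic family $\{\Sigma_\lambda\}_{\lambda\in\C}$ of compact complex manifolds of dimension $2r+1$ with the following properties. The manifold $\Sigma_0$ satisfies the page-$1$-$\ddb$-lemma. For $\lambda\neq0$, the manifold $\Sigma_\lambda$ satisfies the page-$r$-$\ddb$-lemma but not the page-$(r-1)$-$\ddb$-lemma.
\end{thm}

The polynomial $x^2-(1+i)x+1$ has roots $\varepsilon,\varepsilon^{-1}$. Their sum is not real, so they do not lie on the unit circle, and we may assume $|\varepsilon|>1$.

\begin{lem}\label{lem:eps}
No power $\varepsilon^n$ with $n\neq0$ is real.
\end{lem}

\begin{proof}
The discriminant $\Delta=-4+2i$ has norm $20$, which is not a square. So $F=\Q(i,\sqrt\Delta)$ has degree $4$ over $\Q$. A real $\varepsilon^n$ would be a unit of absolute value different from $1$, hence irrational, and it would generate a real quadratic subfield $\Q(\sqrt d)\subset F$. Then $F=\Q(i,\sqrt d)$, so $\Delta=dz^2$ with $z\in\Q(i)$. The norm of $\Delta$ would then be a square.
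\end{proof}

The lattice $R=\{(x+y\varepsilon,\,x+y\varepsilon^{-1}):x,y\in\Z[i]\}\subset\C^2$ is preserved by $\mathrm{diag}(\varepsilon,\varepsilon^{-1})$ and by its inverse. Put $k_j=2^{j-1}$ for $1\leq j\leq r$. Let $\Sigma$ be the quotient of $\C^*\times(\C^2/R)^r$ by the cyclic group generated by
\[
(t;u_j,v_j)\longmapsto(\varepsilon t;\ \varepsilon^{k_j}u_j,\ \varepsilon^{-k_j}v_j).
\]
It is a compact torus bundle over the elliptic curve $T=\C^*/\varepsilon^{\Z}$.

Set $\lambda_j=\lambda$ for $j<r$ and $\lambda_r=0$. The forms
\[
\tau=\frac{dt}t,\qquad\beta_j=t^{k_j}dv_j,\qquad\alpha_j=t^{-k_j}du_j+\frac{\lambda_j}{2k_j}\,\beta_j
\]
descend to $\Sigma$ and satisfy
\begin{equation}\label{eq:solv}
d\tau=0,\qquad d\alpha_j=-k_j\,\tau\wedge\alpha_j+\lambda_j\,\tau\wedge\beta_j,\qquad d\beta_j=k_j\,\tau\wedge\beta_j .
\end{equation}
We declare $\tau,\alpha_j,\overline\beta_j$ to be of type $(1,0)$, so that $\beta_j$ has type $(0,1)$. By \eqref{eq:solv} this almost complex structure is integrable, and it depends holomorphically on $\lambda$. We call the resulting manifold $\Sigma_\lambda$. The projection to $T$ is a holomorphic submersion whose fibres are complex tori.

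The algebra $K=\bigwedge\langle\tau,\alpha_j,\beta_j\rangle$ is a double complex, with
\[
\del=\tau\wedge D,\qquad\delbar=\tau\wedge L .
\]
Here $D$ and $L$ are the derivations of degree zero which annihilate $\tau$ and satisfy
\[
D\alpha_j=-k_j\alpha_j,\qquad D\beta_j=k_j\beta_j,\qquad L\alpha_j=\lambda_j\beta_j,\qquad L\beta_j=0 .
\]

\begin{lem}\label{lem:model}
The inclusion $K\otimes\overline K\to\A(\Sigma_\lambda)$ is an $E_1$-isomorphism.
\end{lem}

\begin{proof}
Consider the intermediate complex $\mathcal B=C^\infty(T)\otimes K\otimes\overline K$. Filter $\mathcal B$ and $\A(\Sigma_\lambda)$ by the number of factors $\tau,\overline\tau$. By \eqref{eq:solv}, the operator induced by $\delbar$ on the graded pieces is the fibrewise Dolbeault operator, and it vanishes on $\mathcal B$. The Dolbeault cohomology of a torus is represented by the constant forms. Its dimension does not depend on the fibre, so the fibrewise Green operators vary smoothly \cite{KoS}. Hence $\mathcal B\to\A(\Sigma_\lambda)$ is a quasi-isomorphism on the graded pieces, and therefore an isomorphism in $\delbar$-cohomology.

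Next, expand the coefficients in $\mathcal B$ in the unitary characters $e_\mu$ of $T$. These satisfy $de_\mu=(\mu\tau-\overline\mu\,\overline\tau)e_\mu$, with $\mu$ in a lattice of $\C$. If $\mu$ is an integer, then $e_\mu=(t/\overline t)^\mu$, so $\varepsilon^\mu$ is real and $\mu=0$ by Lemma \ref{lem:eps}.

On $e_\mu\cdot K\otimes\overline K$ we have
\[
\delbar=\overline\tau\wedge(\overline D-\overline\mu)+\tau\wedge L,
\]
where $L$ acts on $K$ and $\overline D$ acts on $\overline K$. If $\iota$ denotes contraction with the vector field dual to $\overline\tau$, then
\[
\iota\delbar+\delbar\iota=\overline D-\overline\mu .
\]
The operator $\overline D$ commutes with $\delbar$ and $\iota$, and it is diagonal with integer eigenvalues. For $\mu\neq0$ the operators $\overline D-\overline\mu$ are therefore invertible, with uniformly bounded inverses. So $\iota(\overline D-\overline\mu)^{-1}$ defines a contracting homotopy on the smooth elements of $\mathcal B$ with zero constant term.
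\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pages}]
Let $V_j=\langle\alpha_j,\beta_j\rangle$. Both $D$ and $L$ annihilate $1$ and $\alpha_j\wedge\beta_j$. So $K$ is a direct sum of shifted copies of the complexes
\[
K_J=V_J\oplus\tau\wedge V_J,\qquad V_J=\bigotimes_{j\in J}V_j,\qquad J\subset\{1,\dots,r\},
\]
and each $J$ occurs. The complex $K_\emptyset$ consists of dots.

Let $J\neq\emptyset$. The eigenvalues $\sum_{j\in J}\pm2^{j-1}$ of $D$ on $V_J$ are non-zero, so $\del\colon V_J\to\tau\wedge V_J$ is an isomorphism. The operator $\Theta=D^{-1}L$ on $V_J$ is nilpotent of bidegree $(-1,1)$, and $\delbar=\del\Theta$. Choose a Jordan basis for $\Theta$ consisting of homogeneous elements. A chain $v,\Theta v,\dots,\Theta^{l-1}v$, together with its image under $\del$, spans a zigzag of length $2l$. These zigzags decompose $K_J$.

The operator $L$ replaces one $\alpha_j$ with $j<r$ by a multiple of $\beta_j$, so $\Theta^r=0$ and $l\leq r$. If $\lambda=0$, then $\Theta=0$ and $l=1$. If $\lambda\neq0$, take $J=\{1,\dots,r\}$. On every monomial of $V_J$ containing $\alpha_r$, the eigenvalue of $D$ is at most
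\[
-2^{r-1}+\sum_{j<r}2^{j-1}=-1 .
\]
Consequently
\[
\Theta^{r-1}(\alpha_1\wedge\dots\wedge\alpha_r)=(-\lambda)^{r-1}\,\kappa\ \beta_1\wedge\dots\wedge\beta_{r-1}\wedge\alpha_r,
\]
where $\kappa$ is a sum of $(r-1)!$ positive numbers. So a chain with $l=r$ occurs.

We have shown that $K=K'\oplus K''$, where $K'\neq0$ consists of dots and $K''$ is a $\del$-acyclic sum of even zigzags. The maximal length of these zigzags is $2r$ if $\lambda\neq0$, and $2$ if $\lambda=0$. The summands of $K\otimes\overline K$ are then as follows:
\begin{itemize}
\item $K'\otimes\overline{K'}$ consists of dots;
\item $K''\otimes\overline{K''}$ is acyclic for both $\del$ and $\delbar$, so it consists of squares;
\item $K''\otimes\overline{K'}$ and $K'\otimes\overline{K''}$ are sums of shifted copies of $K''$ and $\overline{K''}$.
\end{itemize}
By Lemma \ref{lem:model}, every zigzag of $\A(\Sigma_\lambda)$ is a dot or has even length. The maximal length is $2r$ for $\lambda\neq0$, and $2$ for $\lambda=0$. The theorem follows from the characterization recalled in Section \ref{sec:prel}.
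\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. Angella, H. Kasuya, Cohomologies of deformations of solvmanifolds and closedness of some properties, \emph{North-West. Eur. J. Math.} 3 (2017), 75--105.

\bibitem{ASTT} D. Angella, T. Suwa, N. Tardini, A. Tomassini, Note on Dolbeault cohomology and Hodge structures up to bimeromorphisms, \emph{Complex Manifolds} 7 (2020), 194--214.

\bibitem{Ar} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, \emph{Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BR} L. Bigalke, S. Rollenske, Erratum to: The Fr\"olicher spectral sequence can be arbitrarily non-degenerate, \emph{Math. Ann.} 358 (2014), 1119--1123.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, Real homotopy theory of K\"ahler manifolds, \emph{Invent. Math.} 29 (1975), 245--274.

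\bibitem{FM} M. Fern\'andez, V. Mu\~noz, An 8-dimensional nonformal, simply connected, symplectic manifold, \emph{Ann. of Math.} 167 (2008), 1045--1054.

\bibitem{Fu} A. Fujiki, Closedness of the Douady spaces of compact K\"ahler spaces, \emph{Publ. Res. Inst. Math. Sci.} 14 (1978), 1--52.

\bibitem{KS} H. Kasuya, J. Stelzig, Fr\"olicher spectral sequence and Hodge structures on the cohomology of complex parallelisable manifolds, \emph{Transform. Groups} 28 (2023).

\bibitem{KoS} K. Kodaira, D. C. Spencer, On deformations of complex analytic structures, III, \emph{Ann. of Math.} 71 (1960), 43--76.

\bibitem{Kol} J. Koll\'ar, Shafarevich maps and plurigenera of algebraic varieties, \emph{Invent. Math.} 113 (1993), 177--215.

\bibitem{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, \emph{Ann. of Math.} 74 (1961), 329--387.

\bibitem{LR} W. Liu, S. Rao, Bimeromorphic invariance of $\ddb$-property and blow-up formulae I: counterexamples and derived category approach, arXiv:2609.23469.

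\bibitem{Me} L. Meng, The $\ddb$-lemma under surjective maps, arXiv:1905.13585.

\bibitem{Mi} M. L. Michelsohn, On the existence of special metrics in complex geometry, \emph{Acta Math.} 149 (1982), 261--295.

\bibitem{PSU} D. Popovici, J. Stelzig, L. Ugarte, Higher-page Hodge theory of compact complex manifolds, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 25 (2024).

\bibitem{Sa} Y. Sakane, On compact complex parallelisable solvmanifolds, \emph{Osaka J. Math.} 13 (1976), 187--212.

\bibitem{ST} T. Sferruzza, A. Tomassini, Dolbeault and Bott-Chern formalities: deformations and $\ddb$-lemma, \emph{J. Geom. Phys.} 175 (2022), 104470.

\bibitem{St1} J. Stelzig, On the structure of double complexes, \emph{J. Lond. Math. Soc.} 104 (2021), 956--988.

\bibitem{St2} J. Stelzig, The double complex of a blow-up, \emph{Int. Math. Res. Not.} (2021), 10731--10744.

\bibitem{We} R. O. Wells, Comparison of de Rham and Dolbeault cohomology for proper surjective mappings, \emph{Pacific J. Math.} 53 (1974), 281--300.

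\end{thebibliography}

\end{document}
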